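\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ux}{\underline x}
\newcommand{\ox}{\overline x}
\newcommand{\uy}{\underline y}
\newcommand{\oy}{\overline y}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Delegation and Oversight without Regularity:\\ The Optimal Menu of AI Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
\noindent A provider sells AI products to users with private readiness to delegate, and each purchase tells a privately informed AI something about its user. \citet{caro2026} finds the optimal menu when two hazard rates are monotone and the resulting prices are nonnegative. I characterize an optimal deterministic menu with neither hypothesis. Users are either separated or grouped into intervals served by at most two products, and two can be necessary. I then find a maximal class of distributions on which type-by-type maximization is optimal for all costs. On this class it is also optimal among random menus. Monotone hazard rates alone do not suffice: the provider may pool users while some AI types refuse to act, or give readier users poorer interfaces.
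\end{abstract}

\section{Introduction}

A customer who buys an AI product acquires a tool and also sends a message. The tool determines how much work she can hand over and how well she can direct it. The message tells the AI how much she values delegation, and so affects which tasks it agrees to attempt. A provider that designs a product line controls both.

\citet{caro2026} introduces a model of this problem and shows that a simple procedure can solve it. The provider maximizes virtual profit for each user type separately and sets prices by the envelope formula. Interface richness and autonomy then rise with readiness, and active users are pooled only at the top. His main theorem requires monotone hazard rates for both user readiness and AI reliability. It also requires the computed prices to be nonnegative, which he verifies when the readiness density is non-decreasing. For other distributions, he solves the model when common AI precision is so high that every AI type accepts delegation.

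My first result removes all of these hypotheses. For any distributions, costs, and precision in the model, an optimal deterministic menu exists and has a simple form. Some users are separated. The others fall into intervals of constant expected delegation, each served by one or two products. When there are two, one of them goes to a subinterval and the other to the users on either side of it. A recursion over these intervals yields the optimal profit. An example shows that two products cannot be replaced by one.

My second result determines how far the simple procedure extends. I give one condition on reliability and two on readiness, all weaker than the earlier primitive conditions. Under them, the type-by-type menu is the essentially unique optimum, and lotteries cannot improve on it. If the result is to hold for all costs, neither class of distributions can be enlarged while the other is kept.

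One might hope that the price hypothesis follows from monotone hazard rates, or at least that the economic conclusions survive without it. Both hopes are false. A readier user attracts less reliable AI types, so the envelope price of a given technology falls with readiness and can become negative. The provider must then change the menu. In one example it pools users although some AI types refuse to act. In another it separates everyone, but interface richness falls over a range of readiness.

The screening problem descends from \citet{mussa1978}. Ironing methods \citep{myerson1981,toikka2011,augias2026} treat objectives that depend on a type and her own allocation. Here the return on a product also depends on who else buys it, as in the sale of status signals \citep{rayo2013} and in design with aftermarkets \citep{dworczak2020}. In \citet{bhm2022}, by contrast, the seller controls the buyer's own information.

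I take the two-signal structure from the bi-pooling theorem of \citet{kms2021} and \citet{absy2023}. My contribution is the reduction that makes it applicable in the presence of incentive constraints and a price floor. The envelope argument, the use of convexity to bound pooled products, and the device of fixing the interface to bound prices come from \citet{caro2026}. The examples use multiplier-adjusted virtual surplus as in \citet{jullien2000}, inverse allocations as in \citet{ns2007}, and the gap between monotone and unrestricted signals studied by \citet{klz2024}.

\section{Model}\label{sec:model}

I use the model of \citet{caro2026}. The user privately knows her readiness $X$, drawn from $G$ on $[\ux,\ox]$ with $\ux>1$. The AI privately knows its reliability $\theta$, drawn independently from $F$ on $[\underline\theta,\overline\theta]$ with $\underline\theta>0$. The densities $g$ and $f$ are positive and continuously differentiable on the interiors of the supports. I ignore the endpoint types, which have probability zero. Given common precision $\kappa>0$, call $Y=1/(\kappa\theta)$ the AI's \emph{loss}. It has distribution $H$ and density $h$ on $[\uy,\oy]$.

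A product has an interface $I>0$, an autonomy ceiling $\bar q\in(0,1]$, and a price $p\ge0$. Supplying it costs $K(I)+C(\bar q)$. Both cost functions are nonnegative, strictly increasing, strictly convex, and twice continuously differentiable at positive arguments. In addition, $K(I)\to\infty$ as $I\to\infty$, and $C$ is continuous with $C(0)=0$. A free baseline gives the user a payoff of one.

The AI sees the chosen product and says whether it is willing to act. If it is, the user delegates a share $q\in[0,\bar q]$. Her expected payoff is $1-p+q(x-1-Y/I)$, and the AI's is $q(x-Y/I)$. She therefore either \emph{activates} the product, choosing $q=\bar q$, or chooses $q=0$. The AI accepts when $Y\le rI$, where the \emph{belief} $r$ is the mean readiness of the purchasers who activate. Define
\[
\Lambda(t)=\int_0^tH(u)\,du,\qquad a(t)=\frac{\Lambda(t)}{tH(t)}=1-\frac{\E[Y\mid Y\le t]}{t},
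\]
with $a(t)=0$ for $t\le\uy$. The function $a$ is continuous and less than one. Let
\[
\mu(r,I)=H(rI),\qquad S(r,I)=\frac{\Lambda(rI)}{I},\qquad D=S-\mu=\mu\,[r\,a(rI)-1].
\]
Thus $\mu=S_r$ is the probability of acceptance. A product with belief $r$ gives type $x$ the payoff
\begin{equation}\label{eq:payoff}
1-p+\bar q\,\bigl[D(r,I)+\mu(r,I)(x-r)\bigr]_+ .
\end{equation}
A user is \emph{active} if she activates a product with $\mu>0$. Let $\Pi$ be the supremum of expected profit over deterministic menus and their equilibria under these rules.

I allow products to carry names, so that the AI can tell apart two products with identical terms. This convention serves only to make the supremum attained. Theorem~\ref{thm:general} shows that it does not change $\Pi$.

A \emph{random menu} sells lotteries, at prices of either sign. Each lottery draws a pair $(I,\bar q)$ and a message, which the user and the AI both observe before the delegation stage.

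\section{The Optimal Product Menu}

I begin with no assumptions beyond Section~\ref{sec:model}. Suppose that a product with belief $r$ must deliver expected delegation $s>0$ and leave rent $v$ to type $r$. The most it can earn per buyer is
\begin{equation}\label{eq:pi}
\pi(r,s,v)=\max_{I,\bar q}\bigl\{\bar qD(r,I)-v-K(I)-C(\bar q):\ \bar q\mu(r,I)=s,\ \bar qD(r,I)\ge v\bigr\}.
\end{equation}
The last constraint is the price floor. Put $\pi(r,0,0)=0$. Only arguments with $0\le v\le s(r-\ux)$ will occur, and for these the maximum exists.

A \emph{plan} consists of a non-decreasing function $Q$ from types to $[0,1]$ and countably many disjoint open intervals, called \emph{blocks}, on each of which $Q$ is constant. Each block is divided into at most two \emph{cells}: a subinterval and its complement in the block. Let $R(x)$ be mean readiness in the cell containing $x$, with $R(x)=x$ outside the blocks. Let $V(x)=\int_{\ux}^xQ$. The value of the plan is
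\begin{equation}\label{eq:value}
\int\pi\bigl(R(x),Q(x),V(R(x))\bigr)\,dG(x).
\end{equation}

Plans can be built one block at a time. For a block $(b,c)$ with expected delegation $s$ and rent $v$ at $b$, define
\[
P(b,c,s,v)=\sup\ \sum_{E}G(E)\,\pi\bigl(r_E,\,s,\,v+s(r_E-b)\bigr).
\]
The supremum is over divisions into at most two cells $E$, and $r_E=\E[X\mid X\in E]$. Set $J_1(b,s,v)=\sup_{s\le s'\le1}P(b,\ox,s',v)$ and
\begin{equation}\label{eq:recursion}
J_{n+1}(b,s,v)=\sup_{s\le s'\le1,\ b\le c\le\ox}\bigl\{P(b,c,s',v)+J_n\bigl(c,s',v+s'(c-b)\bigr)\bigr\}.
\end{equation}

\begin{theorem}\label{thm:general}
The following hold for all $F$, $G$, $K$, $C$, and $\kappa$.
\begin{enumerate}
\item[(a)] Some plan maximizes \eqref{eq:value}, and its value is $\Pi$. An optimal menu leaves types with $Q(x)=0$ at the baseline. It gives every other type a product attaining $\pi(R,Q,V(R))$, at the price $\bar qD(R,I)-V(R)$.
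\item[(b)] $J_n(\ux,0,0)$ increases to $\Pi$. If $g$ is bounded, the error is $O(n^{-1/2})$. Finite menus without names earn profits arbitrarily close to $\Pi$.
\end{enumerate}
\end{theorem}
\begin{proof}In Appendix~\ref{app:proofs}.\end{proof}

The theorem separates the provider's two tasks. Incentive compatibility fixes $Q$ and the rents. Where $Q$ is constant, users are indifferent among all products that deliver it, so the provider can sort them to manage the AI's beliefs. The price floor never makes a plan infeasible, because a sufficiently rich interface always supports a nonnegative price.

I next ask when the optimum can be found type by type. Let $m=(1-G)/g$ and $B(x,I)=D(x,I)-m(x)\mu(x,I)$, and define
\[
W(x)=\max\Bigl\{0,\ \sup_{I,\bar q}\bigl[\bar qB(x,I)-K(I)-C(\bar q)\bigr]\Bigr\}.
\]
The \emph{pointwise menu} assigns the baseline where $W=0$, with $Q^*=0$. Elsewhere it assigns the maximizer $(I^*,\bar q^*)$ with the largest interface, with
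\[
Q^*(x)=\bar q^*(x)\mu(x,I^*(x)),\qquad p^*(x)=\bar q^*(x)D(x,I^*(x))-\int_{\ux}^xQ^*.
\]

\begin{assumption}\label{ass:reg}
\emph{(F)} The ratio $t^2h(t)/\Lambda(t)$ is nonincreasing on $(\uy,\oy)$.
\emph{(G)} The function $\rho(x)=\min\{1,(1+m(x))/x\}$ is nonincreasing.
\end{assumption}

\begin{assumption}\label{ass:price}
\emph{(P)} Every type $x$ satisfies $(\ox/x)^{1/\rho(x)-1}\le1+m(x)$.
\end{assumption}

Condition (F) does not involve $\kappa$. It says that $f(\theta)/\int_\theta^{\overline\theta}(1/\theta-1/u)f(u)\,du$ is non-decreasing. Assumption~\ref{ass:reg} holds whenever both distributions have increasing generalized failure rates \citep{lariviere2006}, and hence whenever both hazard rates are monotone.\footnote{If $xg/(1-G)$ is non-decreasing, then $m/x$ and $\rho$ are nonincreasing. If $\theta f/(1-F)$ is non-decreasing, then $\eta=th/H$ is nonincreasing in $t$. In that case $a(t)=\int_0^1H(ut)/H(t)\,du$ is non-decreasing, and $t^2h/\Lambda=\eta/a$ is nonincreasing.} It admits, for instance, all truncated Pareto and lognormal distributions. Condition (P) holds whenever $m(x)\ge\ox-x$, and so whenever $g$ is non-decreasing. It also admits decreasing densities: for $g\propto(\ox-x)^k$ with $k\ge0$, it holds exactly when $k\le1/(\ox-1)$.\footnote{With $d=\ox-x$, condition (P) reads $(x-1-m)\log(\ox/x)\le(1+m)\log(1+m)$. The left side is at most $(1-1/\ox)d$, and the right side is at least $m$. In the power family, $m=d/(k+1)$ and both bounds are exact to first order as $d\to0$.}

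\begin{theorem}\label{thm:pointwise}
Suppose Assumption~\ref{ass:reg} holds.
\begin{enumerate}
\item[(a)] The set $\{W>0\}$ is an upper interval, on which $I^*$, $\bar q^*$, and $Q^*$ are non-decreasing. Types in this set share a pair $(I^*,\bar q^*)$ only on an upper interval where $\bar q^*=\mu=1$ and $I^*$ minimizes $K(I)+\E[Y]/I$.
\item[(b)] No menu, deterministic or random, earns more than $\int W\,dG$.
\item[(c)] $\Pi=\int W\,dG$ if and only if $p^*\ge0$. In that case the pointwise menu is optimal, and every optimal deterministic menu agrees with it almost everywhere.
\item[(d)] If Assumption~\ref{ass:price} also holds, then $p^*>0$ on $\{W>0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}In Appendix~\ref{app:proofs}.\end{proof}

This contains Theorem~1 and Corollary~1 of \citet{caro2026}. To state its sharpness, call $(F,G)$ \emph{pointwise solvable} if, for all costs, the pointwise menu is incentive compatible, has nonnegative prices, and is optimal.

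\begin{theorem}\label{thm:sharp}
Fix $\kappa$.
\begin{enumerate}
\item[(a)] A distribution $G$ satisfies \emph{(G)} and \emph{(P)} if and only if $(F,G)$ is pointwise solvable for every $F$ satisfying \emph{(F)}.
\item[(b)] A distribution $F$ satisfies \emph{(F)} if and only if $(F,G)$ is pointwise solvable for every $G$ satisfying \emph{(G)} and \emph{(P)}.
\end{enumerate}
\end{theorem}
\begin{proof}In Appendix~\ref{app:proofs}.\end{proof}

Each condition prevents a different failure. Without (G), pointwise delegation can fall with readiness. Without (F), pooling can beat separation. Without (P), prices can be negative. To see why, suppose that all types above $x_0$ are separated but receive the same $(I,\bar q)$. The envelope price is then $\bar q[S(x_0,I)-\mu(x,I)]$, which falls as acceptance rises. Monotone hazard rates do not stop it from crossing zero, and the floor then changes the shape of the menu.

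\begin{proposition}\label{prop:mhr}
Each of the following occurs for some costs and some $F$ and $G$ with increasing hazard rates.
\begin{enumerate}
\item[(a)] Every optimal menu pools a positive mass of active users at products that some AI types refuse.
\item[(b)] The optimal menu is unique almost everywhere and separates all users, but interface richness is strictly decreasing on an interval of readiness.
\end{enumerate}
In both cases $\Pi<\int W\,dG$.
\end{proposition}
\begin{proof}In Appendix~\ref{app:examples}.\end{proof}

The last result shows that the two cells in Theorem~\ref{thm:general} are needed.

\begin{proposition}\label{prop:bipool}
There are distributions and costs for which no optimal menu has the property that each product's active buyers form an interval. For these primitives, no optimal menu has both $I$ and $\bar q$ non-decreasing across active users.
\end{proposition}
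\begin{proof}In Appendix~\ref{app:examples}.\end{proof}

\section{Conclusion}

Expected delegation rises with readiness in every equilibrium, and the provider never needs more than two products on any block. The stronger prediction that interfaces and autonomy rise together holds under conditions (F), (G), and (P). It does not follow from monotone hazard rates alone.

The price floor matters because a user can collect an upfront subsidy without delegating. Suppose the provider could instead charge $p^*/Q^*$ per unit of delegated work, with negative rates allowed. The product designed for type $r$ would give type $x$ the rent $[V(r)+Q^*(r)(x-r)]_+\le V(x)$, where $V$ is the integral of $Q^*$. Under Assumption~\ref{ass:reg}, usage rebates would therefore deliver $\int W\,dG$ with no price condition.

Some questions remain. The general solution is a recursion rather than a closed form, and it covers only deterministic menus. I also have not determined whether autonomy alone must rise with readiness when hazard rates are monotone and the floor binds.

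\appendix
\section*{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\setcounter{equation}{0}

\section{Proofs}\label{app:proofs}

\begin{lemma}\label{lem:pi}
On the compact set of $(r,s,v)$ with $r\in[\ux,\ox]$, $s\in[0,1]$, and $0\le v\le s(r-\ux)$, the function $\pi$ is bounded and upper semicontinuous. For $s>0$, the maximum in \eqref{eq:pi} is attained by a measurable selection with $I$ below a constant $\bar I$.
\end{lemma}
\begin{proof}
Let $\hat I=\max\{\oy/\ux,\E[Y]/(\ux-1)\}$. The pair $(\hat I,s)$ has $\mu=1$ and
\[
\bar qD=s\bigl(r-1-\E[Y]/\hat I\bigr)\ge s(r-\ux)\ge v,
\]
so it is feasible. Every feasible pair has $\bar qD\le s\ox$. Hence $-K(\hat I)-C(1)\le\pi\le s\ox$, and interfaces with $K(I)>\ox+K(\hat I)+C(1)$ can be discarded. Feasibility also requires $I\ge\uy/\ox$ and $\bar q\ge s$. For $s>0$, the constraint correspondence is therefore nonempty and upper hemicontinuous with compact values, and the objective is continuous. This gives attainment, upper semicontinuity, and a measurable selection. At $s=0$, upper semicontinuity follows from $\pi\le s\ox$.
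\end{proof}

\begin{lemma}\label{lem:ic}
\emph{(i)} Let $Q$ be non-decreasing with values in $[0,1]$, and let $V(x)=\int_{\ux}^xQ$. Assign types with $Q=0$ to the baseline. Assign each other type $x$ to a product with $\bar q\mu(r,I)=Q(x)$ and $p=\bar qD(r,I)-V(r)\ge0$, where $r$ is the mean of the types assigned to that product. This assignment is an equilibrium with payoffs $1+V$.

\emph{(ii)} Take any equilibrium of a deterministic menu, with user payoffs $U$. For active users let $Q=\bar q\mu$, and let $R$ be the product's belief. For other users let $Q=0$ and $R=X$. Then $Q$ is non-decreasing, $U-1\ge V$, and $\E[X\mid R,Q(X)]=R$. Active users pay $0\le p\le\bar qD(R,I)-V(R)$, and other users pay nothing.
\end{lemma}
\begin{proof}
(i) The types assigned to a product share a value $s$ of $Q$. The line $V(r)+s(x-r)$ therefore supports the convex function $V$ and touches it at each of them. By \eqref{eq:payoff}, the product gives type $x$ the rent $\max\{-p,\,V(r)+s(x-r)\}\le V(x)$. Assigned types attain $V(x)$ by activating, so the belief is correct.

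(ii) By \eqref{eq:payoff}, $U$ is a supremum of affine functions, and $Q(x)$ is a subgradient at $x$. Thus $Q$ is monotone and $U-V=U(\ux+)\ge1$. The payoff line of an activated product lies below $U$ and touches it at the product's active buyers. By convexity it also touches $U$ at their mean $R$. Hence $p=\bar qD(R,I)-[U(R)-1]$. The condition on $R$ is Bayes' rule, and participation forces a zero price for inactive users.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemmas~\ref{lem:pi} and~\ref{lem:ic}(i) show that the menu in (a) implements any plan and earns its value.

\step{Step 1. A compact relaxation.} Consider all non-decreasing $Q$ with values in $[0,1]$, together with joint laws of $(X,R)$ such that $X\sim G$ and $\E[X\mid R,Q(X)]=R$. Then $R$ lies in the same level interval of $Q$ as $X$, so $(R,Q(X),V(R))$ lies in the domain of $\pi$. By Lemma~\ref{lem:ic}(ii), $\Pi$ is at most the supremum of $\E\,\pi(R,Q(X),V(R))$ over this class.

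Take a maximizing sequence. Along a subsequence, Helly's theorem gives $Q_n\to Q$ almost everywhere, so $V_n\to V$ uniformly. Along a further subsequence, the laws of $(X,R_n,Q_n(X))$ converge weakly, and the limit has the form $(X,R,Q(X))$. The identities $\E[(X-R_n)\varphi(R_n,Q_n(X))]=0$ for continuous $\varphi$ pass to the limit, which is therefore in the class. It attains the supremum because $\pi$ is bounded and upper semicontinuous.

\step{Step 2. Two cells suffice.} Outside the countably many nondegenerate level intervals of $Q$, the value $Q(X)$ reveals $X$, so $R=X$. On a level interval with $Q=s$, the variable $R$ is a posterior mean and the objective is $u(R)=\pi(R,s,V(R))$.

I use the following theorem of \citet{kms2021} and \citet{absy2023}. For an atomless prior on a compact interval and a bounded upper semicontinuous $u$, some signal that maximizes the expectation of $u$ at the posterior mean has this form: it reveals the state outside countably many disjoint open intervals, and within each interval it sends one of at most two messages specific to that interval.

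Apply this on every level interval. Suppose one of the two messages has conditional probability $w$ and mean $r$. The lowest subinterval of conditional probability $w$ has mean at most $r$, and the highest has mean at least $r$. By continuity, some such subinterval has mean $r$. Its complement then has the probability and mean of the other message. Thus a plan attains the relaxed maximum, which proves (a).

\step{Step 3. Creating slack in prices.} By induction, $J_n(\ux,0,0)$ is the supremum of the values of plans in which at most $n$ blocks cover the support. It is non-decreasing in $n$ and at most $\Pi$.

Take an optimal plan with the products of Lemma~\ref{lem:pi}. If $\int Q\,dG=0$, there is nothing to approximate. Otherwise, for small $\eps>0$, choose $z$ with $\int_{\ux}^zQ\,dG=\eps$. Let $(b,c)$ be the block containing $z$, or set $b=c=z$ if there is none. Send types below $b$ to the baseline, multiply the ceilings on $(b,c)$ by $1-\eps$, and recompute the envelope prices. Beliefs about the remaining users are unchanged, and $Q$ stays monotone. Prices on $(b,c)$ are at least $1-\eps$ times their old values. Prices above $c$ rise by
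\[
V(b)+\eps[V(c)-V(b)]\ge\eps V(z)>0.
\]
Since $p\le\ox Q$ in the original menu, profit falls by at most $2\ox\eps$.

\step{Step 4. Finitely many blocks.} Fix $0<\delta\le\eps V(z)/3$ and place a grid of mesh $\delta$ on $[c,\ox]$. Replace each grid point that lies inside a block by that block's endpoints. This cuts $[c,\ox]$ into $O(1/\delta)$ pieces. Each piece is an original block or has length at most $\delta$. Keep the products on pieces of the first kind.

In every other piece $E$, pick a type whose product earns at least the average profit on $E$. Let this product be $(I,\bar q)$, with belief $r$, which lies in $E$. Offer all of $E$ the single product $(Ir/r_E,\bar q)$. The acceptance threshold $rI$ is unchanged, so expected delegation equals that of the chosen type and remains monotone across pieces.

The rent function changes by at most $\delta$ times the total variation of $Q$, and so by at most $\delta$. In a merged piece, moving from $r$ to $r_E$ changes the rent and $\bar qD$ by at most $\delta$ each. Every price therefore changes by at most $3\delta$ and stays nonnegative. Costs change by $O(\delta)$, because $K$ is Lipschitz on $(0,\bar I\ox/\ux]$.

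We obtain $O(1/\delta)$ blocks at a total loss of $O(\eps+\delta)$, which proves convergence. If $g$ is bounded, then $V(z)\ge\eps/\sup g$. Taking $\delta=\eps^2/(3\sup g)$ gives the stated rate.

\step{Step 5. Removing names.} In a plan with finitely many blocks, multiply the ceilings in successive blocks by increasing factors slightly below one. Choose the factors so that ceilings in different blocks differ. Each new envelope price is at least its block's factor times the old price, so prices stay nonnegative and the loss is arbitrarily small. Two products in one block with the same $(I,\bar q)$ have the same $\mu$. They then have either the same belief or full acceptance. In both cases they have the same price and can be merged.
\end{proof}

For $0<\rho\le1$ define $\beta_\rho(t)=\Lambda(t)-\rho\,tH(t)=tH(t)[a(t)-\rho]$. Then $B(x,I)_+=\beta_{\rho(x)}(xI)_+/I$. On $(\uy,\oy)$, let $N=tH^2-\Lambda\,(H+th)$. Differentiation gives
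\begin{equation}\label{eq:N}
a'=\frac{N}{(tH)^2},\qquad N'=tH\,[h-a(2h+th')],\qquad \Bigl(\frac{t^2h}{\Lambda}\Bigr)'=-\frac{tN'}{\Lambda^2},
\end{equation}
and $\beta_\rho''=h-\rho(2h+th')$. In particular, (F) is equivalent to $N'\ge0$.

\begin{lemma}\label{lem:shape}
Under \emph{(F)}, $a$ is strictly increasing on $(\uy,\infty)$, and $th/H<1/a-1$ there for $t\ne\oy$. For $0<\rho<1$, let $a(T)=\rho$. Then $\beta_\rho$ is positive exactly on $(T,\infty)$. On this interval it is convex and strictly increasing, with $\beta_\rho''>0$ below $\oy$.
\end{lemma}
\begin{proof}
Since $h$ is integrable and $\Lambda(t)\le t-\uy$, we have $\liminf_{t\downarrow\uy}\Lambda h=0$. As $N$ is non-decreasing, $N(\uy+)=0$. If $N$ vanished anywhere, $a$ would be constant near $\uy$, although it is positive and tends to zero there. Thus $N>0$, which gives both $a'>0$ and $a(1+th/H)<1$. Above $\oy$, we have $a=1-\E[Y]/t$ and $h=0$. For $T<t<\oy$,
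\[
\beta_\rho''=\Bigl(1-\frac\rho a\Bigr)h+\frac\rho a\,[h-a(2h+th')]>0.
\]
Also $\beta_\rho'=(1-\rho)H-\rho th\le1-\rho$, with equality above $\oy$. So $\beta_\rho$ is convex on $[T,\infty)$. It is strictly increasing there because it vanishes at $T$ and is positive afterwards.
\end{proof}

\begin{lemma}\label{lem:pool}
Suppose Assumption~\ref{ass:reg} holds. Let $X$ have any distribution on types, with mean $r$, and suppose that $b=D(r,I)-\E[m(X)]\mu(r,I)>0$. Then $b\le\E[B(X,I)_+]$. Equality requires that $X=r$ almost surely or that $XI\ge\oy$ almost surely.
\end{lemma}
\begin{proof}
Let $\bar\rho=\E[X\rho(X)]/r$ and $\beta=\beta_{\bar\rho}$. Since $\bar\rho r\le1+\E[m(X)]$, we have $0<Ib\le\beta(rI)$, and so $\bar\rho<1$. Let $a(T)=\bar\rho$, and let $\chi(x)$ be the indicator of $xI>T$. Then
\[
I\,B(x,I)_+\ge\chi(x)\,\beta_{\rho(x)}(xI)=\beta(xI)_++x[\bar\rho-\rho(x)]\cdot I\,H(xI)\chi(x).
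\]
The factor $x[\bar\rho-\rho(x)]$ has mean zero and, by (G), can change sign only from negative to positive. It multiplies a non-decreasing function, so the last term has nonnegative expectation. By Lemma~\ref{lem:shape}, $\beta_+$ is convex, and Jensen's inequality gives the bound. If $rI<\oy$, the tangent at $rI$ touches $\beta_+$ nowhere else. If $rI\ge\oy$, the supporting line of slope $1-\bar\rho$ touches it only at points $t\ge\oy$. This gives the equality cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Let $\Psi(b)=\max_{0\le q\le1}\{qb-C(q)\}$, with maximizer $q(b)=\Psi'(b)$. The function $q$ is continuous and non-decreasing. It vanishes for $b\le0$ and is strictly increasing where $0<q<1$.

\step{Step 1. Ordering.} Positive virtual profit requires $I>\uy/\ox$ and $K(I)<\ox$, so maximizers exist where $W>0$. Where $B>0$, it equals $xH(xI)[a(xI)-\rho(x)]$ and is strictly increasing in both arguments. Hence, if a product has nonnegative virtual profit at $x$, then $W>0$ at all higher types. Where $B>0$ and $xI\ne\oy$,
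\begin{equation}\label{eq:Bx}
B_x(x,I)=\beta'_{\rho(x)}(xI)-x\rho'(x)H(xI)>0.
\end{equation}
By Lemma~\ref{lem:shape}, this is non-decreasing in $I$, and strictly increasing while $xI<\oy$. So $\partial_x\Psi(B(x,I))=q(B)B_x$ is non-decreasing in $I$.

We also have $B(x,I)\ge x-1-m(x)-\E[Y]/I$, with equality under full acceptance, because each refusing AI type would contribute a negative amount. Any maximizer with $\bar q=\mu=1$ must therefore use the unique minimizer of $K(I)+\E[Y]/I$.

Suppose $W(x)>0$, $I'$ is optimal at $x$, and $I<I'$ is optimal at $x'>x$. Adding the two optimality inequalities gives
\[
\int_x^{x'}q(B(y,I'))B_x(y,I')\,dy\le\int_x^{x'}q(B(y,I))B_x(y,I)\,dy.
\]
The left integrand is positive and at least as large as the right one. So they agree almost everywhere, and both optimality inequalities are equalities. Agreement forces $yI\ge\oy$ and $q(B(y,I))=1$. Then $I$ and $I'$ are both optimal at $x'$ with $\bar q=\mu=1$, a contradiction.

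Maximizing interfaces are thus ordered across types, and so are $\bar q=q(B)$ and $\mu$. It follows that the maximizer is unique at all but countably many types. The largest maximizer is right-continuous, because limits of maximizers are maximizers.

If two types share a pair $(I^*,\bar q^*)$, so do all types between them. Since $B$ rises strictly, $\bar q^*=1$. Partial acceptance would give $B_I(x,I^*)=K'(I^*)$ on an interval of types, whereas \eqref{eq:Bx} gives $B_{xI}>0$. So $\mu=1$. All higher types then have $\bar q^*=\mu=1$ and the same interface. This proves (a).

\step{Step 2. The profit bound.} Take an equilibrium of a random menu, and let $A$ be the event that the user is active. A choice of lottery and activation rule gives a payoff that is affine in readiness. So $U$ is convex, and $U'(x)=\E[1_A\bar q\mu\mid X=x]$ almost everywhere. Expected rent equals $U(\ux+)-1+\E[1_A\,m(X)\bar q\mu]$. Subtracting it from total surplus shows that profit is at most
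\[
\E\Bigl[1_A\Bigl(\bar q\bigl\{D(R,I)+\mu(R,I)(X-R)-m(X)\mu(R,I)\bigr\}-K(I)-C(\bar q)\Bigr)\Bigr],
\]
where $R$ is the AI's belief. Condition on $A$ and on what the AI observes. The conditional contribution is $\bar qb-K(I)-C(\bar q)$, with $b$ as in Lemma~\ref{lem:pool}. It is negative if $b\le0$. Otherwise the lemma bounds it by the conditional mean of $\bar qB(X,I)_+-K(I)-C(\bar q)$, which is at most $W(X)$. This proves (b).

\step{Step 3. Attainment.} If $p^*\ge0$, Lemma~\ref{lem:ic}(i) implements the pointwise menu, which earns $\int W\,dG$. By (a), no names are needed. The only pool is at the top, where $\mu=1$ and $p^*$ is constant.

Conversely, suppose $\Pi=\int W\,dG$. An optimal menu exists by Theorem~\ref{thm:general}, and any optimal menu makes every inequality in Step~2 an equality. Thus $U(\ux+)=1$. Almost every inactive user has $W=0$ and takes the baseline. Almost every active user receives a pair attaining $W(X)$. By Lemma~\ref{lem:pool}, either $R=X$ or acceptance is full at both $R$ and $X$.

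By Step~1, the menu agrees with $(I^*,\bar q^*,Q^*)$ almost everywhere, since a product can attain $W(x)=0$ for at most one $x$. Its prices then equal $p^*$ almost everywhere. Right-continuity gives $p^*\ge0$ everywhere, which proves (c).

\step{Step 4. Prices.} Let $x_0=\inf\{W>0\}$, take $x_0<x_1<x$, and write $(I,\bar q)=(I^*(x),\bar q^*(x))$. By the ordering, $\bar qB(x_1,I)\ge K(I^*(x_1))\ge K(\uy/\ox)>0$. In particular, $a(t)>\rho(x_1)$ for $t\ge x_1I$. Lemma~\ref{lem:shape} and (P) give
\[
\frac{\mu(x,I)}{\mu(x_1,I)}=\exp\int_{x_1I}^{xI}\frac{h(t)}{H(t)}\,dt\le\Bigl(\frac{x}{x_1}\Bigr)^{1/\rho(x_1)-1}\le1+m(x_1).
\]
We have $Q^*\le1$ everywhere and $Q^*(y)\le\bar q\mu(y,I)$ for $y\le x$. Using $S_r=\mu$,
\[
p^*(x)\ge\bar q\,[S(x_1,I)-\mu(x,I)]-(x_1-x_0)\ge\bar qB(x_1,I)-(x_1-x_0).
\]
Letting $x_1\downarrow x_0$ gives $p^*(x)\ge K(\uy/\ox)>0$.
\end{proof}

The remaining proofs use the costs
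\begin{equation}\label{eq:costs}
K_\eps(I)=\eps\,e^{(I-1)/\eps},\qquad C_\eps(\bar q)=\eps\bar q^{\,2}.
\end{equation}
A product with $I\le1$ costs at most $2\eps$, while $K_\eps(I)\to\infty$ as $\eps\to0$ for each $I>1$. Three facts follow as $\eps\to0$. First, $W(x)$ converges boundedly to $\max_{I\le1}B(x,I)_+$. Second, if (F) holds and $B(x,1)>0$, then $(I^*(x),\bar q^*(x))\to(1,1)$. Third, a menu with nonnegative profit has expected cost at most $\ox$, so the mass of its buyers with $I>1+\delta$ tends to zero for each $\delta>0$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Theorem~\ref{thm:pointwise} shows that the three conditions imply pointwise solvability. It remains to construct failures.

\step{Step 1. Necessity of (G).} For $\alpha>0$, let $h\propto t^{\alpha-1}$ on $[\uy,2\ox]$. On this support,
\[
\frac{\Lambda(t)}{t^2h(t)}=\int_{\uy/t}^1(1-u)u^{\alpha-1}du,\qquad a(t)=\frac{\int_{\uy/t}^1(1-u)u^{\alpha-1}du}{\int_{\uy/t}^1u^{\alpha-1}du}.
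\]
So (F) holds, and $a(t)$ increases to $1/(1+\alpha)$ as $\uy\to0$. If (G) fails, choose $x_1<x_2$ and $\alpha$ with $\rho(x_1)<1/(1+\alpha)<\rho(x_2)$. Take $\uy$ small enough that $a(x_1)>\rho(x_1)$, and use the costs \eqref{eq:costs} with $\eps$ small. Then $W>0$ near $x_1$. Near $x_2$ we have $W=0$, because $B\le0$ for $I\le2$ and larger interfaces are too costly. Thus $Q^*$ is not monotone, which violates Lemma~\ref{lem:ic}(ii).

\step{Step 2. Necessity of (P).} Suppose (G) holds but (P) fails at $x_1$. Then $\rho(x_1)<1$ and $1+m(x_1)=\rho(x_1)x_1$. Choose $x_2\in(x_1,\ox)$ and $\alpha>0$ with
\[
\rho(x_1)<\frac1{1+\alpha},\qquad\Bigl(\frac{x_2}{x_1}\Bigr)^\alpha>\frac{x_1}{1+\alpha}.
\]
Use the distribution of Step~1 with $a(x_1)>\rho(x_1)$, and the costs \eqref{eq:costs}. Then $(I^*,\bar q^*)\to(1,1)$ at each point of $[x_1,x_2]$. Since $H(x_2)/H(x_1)\ge(x_2/x_1)^\alpha$,
\[
\limsup_{\eps\to0}p^*(x_2)\le S(x_1,1)-\mu(x_2,1)=H(x_1)\Bigl[x_1a(x_1)-\frac{H(x_2)}{H(x_1)}\Bigr]<0.
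\]
This completes (a).

\step{Step 3. Locating a failure of (F).} Suppose $N'<0$ somewhere. Call $t$ a \emph{record} if $N(t)>0$ and $a(t)>a(t')$ for all $t'<t$. I claim that $N'<0$ at some record. If $N>0$ throughout, every point is a record. Otherwise let $N(t_2)\le0$. By Sard's theorem, $a$ has a regular value in $(0,a(t_2))$, and the first point $t_1$ at which $a$ takes this value is a record. All points from $t_1$ up to the next zero of $N$ are records. Since $N$ falls to zero over this range, $N'<0$ at one of them.

Let $t_0$ be such a record. By \eqref{eq:N} and continuity, there are $\rho_0\in(0,a(t_0))$ and $0<\delta<\rho_0H(t_0)/2$ such that $[t_0,(1+\delta)t_0]$ consists of records and $\beta_{\rho_0}''<0$ on it.

\step{Step 4. Necessity of (F).} Take $M>2/\rho_0$, the support $[M,(1+\delta)M]$, and $I_0=t_0/M$. Let $\psi$ be concave and continuously differentiable on this support, equal to one on its lower half and zero at $\ox$. Define $G$ by $m(x)=(\rho_0x-1)\psi(x)$ and $1-G(x)=\exp(-\int_M^x1/m)$. Then $\rho=1/x+(\rho_0-1/x)\psi$ is nonincreasing and at most $\rho_0$. Moreover, $m\ge(\rho_0M/2)(\ox-x)/(\delta M)\ge\ox-x$. So (G) and (P) hold.

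Use the costs $K_\eps(I/I_0)$ and $C_\eps$. Because each $xI_0$ is a record, $W(x)\to B(x,I_0)>0$. Now give every user $(I_0,1)$, pooling the lower half of the support and separating the rest. Expected delegation is monotone. Prices are positive because $D\ge H(t_0)\rho_0M/2>\delta M\ge V$.

On the lower half, $1+m(x)=\rho_0x$. If the pool has mean $r$, its virtual return is $\beta_{\rho_0}(rI_0)/I_0$. By strict concavity, this exceeds the conditional mean of $B(X,I_0)=\beta_{\rho_0}(XI_0)/I_0$. The gain does not depend on $\eps$, and costs vanish with $\eps$. Hence $\Pi>\int W\,dG$ for small $\eps$, and the pointwise menu is not optimal.
\end{proof}

\section{Examples}\label{app:examples}

Throughout, $\kappa=1$. For Proposition~\ref{prop:mhr}, let $Y$ be uniform on $[10,20]$. Then $\theta$ has support $[1/20,1/10]$ and hazard rate $1/[\theta(1-10\theta)]$, which is increasing. For $10\le xI\le20$,
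\[
\mu(x,I)=\frac{xI-10}{10},\qquad D(x,I)=\mu(x,I)\Bigl(\frac x2-1-\frac5I\Bigr).
\]
I index types by $z=x-10$. At $I=1$,
\[
\mu=\frac z{10},\qquad D=\frac{z(z-2)}{20},\qquad D_I=\frac{z^2+18z-20}{20}.
\]
In both examples the optimal menu differs from the one described in Theorem~\ref{thm:pointwise}(a). Parts (b) and (c) of that theorem then give $\Pi<\int W\,dG$.

\subsection{Pooling with partial acceptance}

\begin{proof}[Proof of Proposition~\ref{prop:mhr}(a)]
Let $1-G=((5-z)/2)^4$ on $3\le z\le5$, and use the costs \eqref{eq:costs}. Then $m=(5-z)/4$, so the hazard rate is increasing, and $B(x,1)=3z(z-3)/40$. Write $\overline W=\E B(X,1)$.

\step{Step 1. A menu with a pool.} Give everyone $I=\bar q=1$. Separate $z<4$, at the prices $(9-2z)/20$, and pool $z>4$. The pool has mass $1/16$, mean $z=4.2$, variance $2/75$, and price $0.028$. All prices are positive. Since $m$ is affine, the pool's virtual return is $B(\cdot,1)$ evaluated at its mean. Therefore
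\begin{equation}\label{eq:lower}
\Pi\ge\overline W-\frac3{40}\cdot\frac2{75}\cdot\frac1{16}-2\eps=\overline W-\frac1{8000}-2\eps.
\end{equation}

\step{Step 2. Menus without such pools.} Suppose that along some sequence $\eps_n\to0$ there are optimal menus in which almost every active user has $R=X$ or $\mu=1$. Put $I_n=1$ for inactive users. Along a subsequence, $Q_n\to Q$ and $\limsup I_n\le1$ almost everywhere, and $V_n\to V$.

Full acceptance needs $I\ge4/3$. So almost every type is, for large $n$, either inactive or separated. Lemma~\ref{lem:ic}(ii) then gives, almost everywhere,
\[
Q\le\frac z{10},\qquad0\le\limsup p_n\le Q\,\frac{z-2}2-V.
\]
By Fatou's lemma and $\E V=\E[mQ]$, the limit superior of profit is at most
\[
\overline W-\int_3^5\Bigl(\frac z{10}-Q\Bigr)\omega(z)\,dz,\qquad\omega(z)=\frac3{16}(z-3)(5-z)^3.
\]
The inequality $2V\le(z-2)V'$ makes $V/(z-2)^2$ non-decreasing and gives $V(5)\le3/4$. Hence $V(4)\le1/3$ and
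\[
\int_3^4\Bigl(\frac z{10}-Q\Bigr)dz\ge\frac7{20}-\frac13=\frac1{60}.
\]
The integrand is at most $2/5$, so at least $1/120$ of this integral comes from $[3+1/48,4]$. There $\omega>1/40$, because $\omega$ is log-concave and exceeds $1/40$ at both endpoints. Limiting profit is thus at most $\overline W-1/4800$, which contradicts \eqref{eq:lower}.
\end{proof}

\subsection{A decreasing interface}

\begin{proof}[Proof of Proposition~\ref{prop:mhr}(b)]
Let $g\propto(9-z)^{k-1}$ on $3\le z\le9$, so that $m=(9-z)/k$ is decreasing. I choose a price schedule and a multiplier on the price floor, and then construct costs that make them optimal.

\step{Step 1. Prices and multiplier.} Let $p(z)=\gamma\,[(7-z)_+]^2/10$ with $\gamma>0$. Let $\bar q_0$ solve $\bar q_0D=V+p$, $V'=\bar q_0\mu$, and $V(3)=0$, with $I=1$. Then
\[
\bar q_0(3)=32\gamma/3,\qquad D\,\bar q_0'=\bar q_0/10+p'.
\]
Since $p'\ge-8\gamma/10$, we have $\bar q_0'>0$ throughout. Fix $\gamma$ small enough that $\bar q_0(9)<1$.

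Choose a continuously differentiable $\nu\ge1$ that equals one for $z\le7$ and satisfies $|\nu'|\le\nu/4$, with $\nu'=-\nu/4$ at $z=8$. Then $(\nu-1)p=0$ and $\nu'\le e^{1/2}/4<1/2$. Define
\[
\tilde m(z)=\frac1{g(z)}\int_z^9\nu g=(9-z)\int_0^1\nu\bigl(9-u(9-z)\bigr)u^{k-1}du,\qquad\tilde B=\nu D-\tilde m\mu.
\]
As $k\to\infty$, $\tilde m\to0$ in $C^1$. At $I=1$, we have $(\log\nu D)'\ge16/63-1/4>0$ for all $z$. At $z=8$,
\[
(\log\bar q_0\nu D_I)'=\frac1{24}-\frac14+\frac{17}{94}<0.
\]
Fix $k$ so large that $(\nu+\tilde m)'<1/2$ and, at $I=1$, the following hold: $\tilde B$, its derivative in $z$, and $\tilde B_I$ are positive, and $(\bar q_0\tilde B_I)'<0$ at $z=8$.

\step{Step 2. Allocation and costs.} Consider the system
\[
\bar qD(x,I)=V+p,\qquad I=1+\eps\log\bigl(\bar q\tilde B_I(x,I)\bigr),\qquad V'=\bar q\mu(x,I),\qquad V(3)=0.
\]
At $\eps=0$ it has the solution $(1,\bar q_0)$, and the first two equations have a nonsingular Jacobian in $(I,\bar q)$. The implicit function theorem and continuous dependence for the differential equation give solutions $(I_\eps,\bar q_\eps)\to(1,\bar q_0)$ in $C^1$. For small $\eps>0$, the functions $\bar q_\eps$, $\bar q_\eps\mu(x,I_\eps)$, and $\tilde B(x,I_\eps)$ therefore have positive derivatives. The second equation gives $I_\eps'<0$ near $z=8$.

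Take $K=K_\eps$ from \eqref{eq:costs}. Define $C$ by $C(0)=0$ and $C'(\bar q_\eps(x))=\tilde B(x,I_\eps(x))$, extending $\log C'$ to $[0,1]$ along its tangent lines at the two ends. These costs are admissible, and $C'$ converges in $C^1$ as $\eps\to0$. Define $\Psi$ and $q$ from $C$ as before, and let $\tilde W(x)=\max_I\{\Psi(\tilde B(x,I))-K(I)\}$.

We have $\tilde B(x,I)<\tilde B(x,1)$ for $I<1$. As $\eps\to0$, the maximizers therefore tend to one uniformly in $x$, and $\tilde W(x)-\Psi(\tilde B(x,1))\to0$ uniformly. In particular, $\tilde W>0$. Near $I=1$, the first-order condition is $I=1+\eps\log(q(\tilde B)\tilde B_I)$. Its right side is a contraction in $I$ for small $\eps$. Hence $(I_\eps(x),\bar q_\eps(x))$ is the unique pair attaining $\tilde W(x)$.

\step{Step 3. Optimality.} In any menu, prices are nonnegative and $\nu\ge1$. So profit is at most the expectation of $\nu(X)$ times the price, minus costs. By Lemma~\ref{lem:ic}(ii), $\E[\nu(U-1)]\ge\E[\tilde mQ]$. A product with belief $R$ thus contributes at most $\bar q\Gamma(I)-K(I)-C(\bar q)$ per active buyer, where
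\[
\Gamma(I)=\E\bigl[\nu(X)\{D(R,I)+\mu(R,I)(X-R)\}-\tilde m(X)\mu(R,I)\bigr]
\]
and the expectation is over its active buyers.

For $10/13\le I\le20/19$, the function $\mu(\cdot,I)$ is affine on the support with slope $I/10$. Hence
\[
\E\tilde B(X,I)-\Gamma(I)=\frac I{10}\Bigl\{\frac12\E[\nu(X)(X-R)^2]-\operatorname{Cov}\bigl(\nu(X)+\tilde m(X),X\bigr)\Bigr\}\ge0,
\]
because $\nu\ge1$ and $(\nu+\tilde m)'<1/2$. The contribution is then at most $\E\tilde W(X)$, with equality only if the product attains $\tilde W(X)$ almost surely.

For $I>20/19$, the contribution is negative when $\eps$ is small. For $I<10/13$,
\[
\Gamma(I)=\mu(R,I)\,\E\bigl[\nu(X)(X-1-R/2-5/I)-\tilde m(X)\bigr].
\]
This is either nonpositive or less than $\Gamma(10/13)$. The contribution is then at most $\E\Psi(\tilde B(X,10/13))$, which is less than $\E\tilde W(X)$ for small $\eps$.

Profit is therefore at most $\int\tilde W\,dG$, and equality requires the allocation $(I_\eps,\bar q_\eps)$ almost everywhere. By Lemma~\ref{lem:ic}(i), this allocation with the prices $p$ is a separating equilibrium. It attains the bound because $(\nu-1)p=0$.
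\end{proof}

\subsection{Two products on one block}

\begin{proof}[Proof of Proposition~\ref{prop:bipool}]
Call a menu an \emph{interval menu} if each product's active buyers form an interval, up to null sets.

\step{Step 1. Primitives.} Put positive weights $w_1,w_2,w_3$ on the losses $(y_1,y_2,y_3)=(21,105,107)$ so that the mean of the first two is $21.2$ and the overall mean is $23$. Let $H$ have a smooth positive density on $[21,107+\eps]$ that gives mass at least $(1-\eps)w_j$ to each $[y_j,y_j+\eps]$. Use the costs \eqref{eq:costs}.

Let $c=77.9-1/600$ and fix a small $\eta>0$. Let $G$ have a smooth positive density on $[100,c/\eta+1]$ that is constant on $[100,112]$. Let it give mass $\eta^2$ to $(112,c/\eta)$ and mass $\eta$ to the types above $c/\eta$. Below, $o(1)$ refers to $\eps\to0$ with $\eta$ fixed.

\step{Step 2. A bound on revenue.} Let $\ell=\E[Y\mid Y\le RI]/I$ be a product's loss conditional on acceptance, and define the non-decreasing function
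\[
\lambda(r)=\min\bigl\{21\max(1,r/105),\ 21.2\max(1,r/107),\ 23\bigr\}.
\]
Consider separately the cases $RI\le105+\eps$, $105+\eps<RI\le107+\eps$, and $RI>107+\eps$. In each, $\ell\ge\lambda(R)-o(1)$ whenever $I\le1+o(1)$. In a menu with nonnegative profit, this covers all but a vanishing mass of active users. Writing $b_s$ for the lower end of $\{Q>s\}$, revenue is therefore at most
\[
\E\bigl[Q(X)(X-1-\lambda(R))-V(X)\bigr]+o(1)=\int_0^1Z(b_s)\,ds+o(1),
\]
where $Z(b)=\E[(b-1-\lambda(R))1_{X>b}]$.

\step{Step 3. Interval menus.} For $b>112$, we have $Z(b)\le b(1-G(b))\le c+O(\eta)$. Now let $b\le112$. Restrict the menu's partition to $[100,112]$, and let $R'\le R$ be the resulting means. Write $\E_0$ for expectation under the uniform distribution on this interval. Since $\lambda\le23$,
\[
\E_0[(b-1-\lambda(R'))1_{X>b}]\le99-\E_0\lambda(R')-(b-100)\Bigl(\frac{76}{12}-1\Bigr)\le99-\E_0\lambda(R').
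\]
On $[100,112]$, the function $\lambda$ lies above the line $L(r)=21+(r-105)/10$, and $\E_0L(R')=21.1$. The gap $\lambda-L$ is at least $1/25$ on
\[
[100,104.5]\cup[105.5,106.5]\cup[107.5,112].
\]

At least $1/12$ of the uniform mass has $R'$ in this set. This is clear if the cell containing $101$ has mean at most $104.5$, or if the cell containing $111$ has mean at least $107.5$. Otherwise the first cell extends above $108$ and the second extends below $104$. They then coincide, and their mean lies in $[105.5,106.5]$.

Thus $99-\E_0\lambda(R')\le77.9-1/300<c$. The types above $112$ add only $O(\eta)$ to $Z(b)$. Every interval menu therefore earns at most $c+O(\eta)+o(1)$.

\step{Step 4. A better menu.} Set $I=1$ and $s=H(105)=w_1+o(1)$. Choose ceilings so that $Q=s$ below $c/\eta$ and $Q=1$ above it. Split $[100,112]$ into the cell $[102,108]$, with mean $105$, and its complement, with mean $107$. Pool $(112,c/\eta)$, and pool the types above $c/\eta$ separately. The ceilings $Q/\mu$ are at most one.

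The two cells have conditional losses $21+o(1)$ and $21.2+o(1)$. Users below $c/\eta$ pay $s(99-\ell)$. The top users pay $s(99-\ell)+(1-s)(c/\eta-1-\ell)$. All these prices are positive, and profit is
\[
77.9\,w_1+(1-w_1)c+O(\eta)+o(1)=c+\frac{w_1}{600}+O(\eta)+o(1).
\]
For small $\eta$, and then small $\eps$, this exceeds the profit of every interval menu.

Finally, suppose an optimal menu had $I$ and $\bar q$ non-decreasing across active users. The level sets of $(I,\bar q,Q)$ would be intervals. Products in one level set have the same payoff line and price, and have either the same belief or full acceptance. Merging them would give an optimal interval menu, which is impossible.
\end{proof}

\end{document}
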